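\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bu}{\mathcal{B}_{\mathrm{up}}}
\newcommand{\Bl}{\mathcal{B}_{\mathrm{low}}}
\newcommand{\rk}[1]{\langle #1\rangle}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\off}{\operatorname{off}}

\begin{document}

\title{Model-checking real-time systems against deadlines:\\ alternating automata with any number of clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-checking a timed automaton against another one is undecidable as soon as the specification has two clocks. Work on alternating timed automata (ATA) has therefore concentrated on one clock. Even there, model-checking is non-primitive recursive over finite words and undecidable over infinite words, and synthesis is undecidable.

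We show that the number of clocks need not be restricted if the specification is \emph{monotone}: its guards are all upper bounds (deadlines), or all lower bounds. Model-checking an arbitrary timed automaton against a monotone ATA is EXPSPACE-complete, over finite and over infinite words. In particular, language inclusion in a nondeterministic timed automaton that only sets deadlines is decidable. Timed games with a monotone winning condition are decidable too. They are 3EXPTIME-complete for alternating conditions and 2EXPTIME-complete for nondeterministic ones, and a winning controller can always be implemented by a deterministic timed automaton. Decidability extends to monadic second-order logic with positive deadline constraints.

These results cannot come from a translation to timed automata, since monotone ATAs with two clocks already define languages that no timed automaton accepts. The restriction is also sharp: inclusion in the union of one upper-bound and one lower-bound automaton is undecidable.
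\end{abstract}

\section{Introduction}

\paragraph*{Model-checking real-time systems.}
Let $\Aa$ be a timed automaton that models a system, and let $\Bb$ be an automaton that describes the permitted behaviours. The model-checking problem asks whether $L(\Aa)\subseteq L(\Bb)$. It is undecidable when $\Bb$ is a nondeterministic timed automaton with two clocks~\cite{AD94}. The best known way around this is to give $\Bb$ a single clock~\cite{OW04}. One can then afford alternation, and one-clock alternating timed automata (1-ATAs) capture Metric Temporal Logic (MTL)~\cite{OW07,LW08}. The price is high: the problem is non-primitive recursive over finite words and undecidable over infinite words~\cite{ADOW05,LW08}.

Bouyer, Srivathsan and Vishwanath~\cite{BSV25} have brought zone-based algorithms to 1-ATAs. Their operations are as cheap as those for timed automata when boundedly many clock values need to be tracked. This is so if the 1-ATA has \emph{bounded width} or if the model is strongly non-Zeno. They ask whether some good restriction of ATAs with \emph{several} clocks admits such an analysis, and they raise the question of liveness. This paper provides such a restriction, for which model-checking and even synthesis are decidable.

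\paragraph*{The challenge.}
A configuration of an ATA with several clocks is an unbounded set of tuples of time stamps. Such sets can record how the events of one time unit interleave with those of the next, which is enough to copy the tape of a Turing machine. If all guards are upper bounds, it is natural to discard the tuples that are dominated by others. With one clock this leaves one value per location. With two clocks it leaves antichains of unbounded size, and we shall see that no cleverer pruning can preserve the language. A decision procedure must therefore exploit the fact that the \emph{model} has finitely many clocks.

\paragraph*{Contributions.}
Call an ATA \emph{upper} if all its guards have the form $y<c$ or $y\le c$, \emph{lower} if they all have the form $y>c$ or $y\ge c$, and \emph{monotone} if it is upper or lower. We place no restriction on clocks, resets, loops or alternation, and none on the model. We prove the following.
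\begin{itemize}
\item Model-checking against monotone ATAs is EXPSPACE-complete, over finite and infinite words (Theorem~\ref{thm:mc}). Over finite words it reduces to emptiness of a timed automaton whose number of clocks does not depend on the width of the ATA (Corollary~\ref{cor:zones}). Classical zone algorithms thus apply.
\item Timed games with monotone ATAs as winning conditions are decidable, and we give their exact complexity. No bound on the resources of the controller is assumed. A deterministic timed automaton always suffices (Theorems~\ref{thm:game} and~\ref{thm:gamecomplexity}).
\item Both problems remain decidable for monadic second-order logic (MSO) with upper bounds that occur positively, or lower bounds that occur positively.
\item Inclusion in the union of an upper and a lower timed automaton is undecidable (Theorem~\ref{thm:mixed}). As a consequence, monotone ATAs cannot be translated to timed automata or to ATAs of bounded width (Corollary~\ref{cor:nonreg}).
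\end{itemize}
The positive results have a common source. Fix a path in the region graph of the model, and take every transition as early as this path allows. One might expect that advancing an event helps with some deadlines and hurts with others. We show that the resulting run meets \emph{every} integer deadline, between \emph{every} pair of events, that is met by some run along the path. Moreover, a finite automaton reading the path can tell which deadlines these are. The run is built without looking ahead, which is why the method extends to games.

\paragraph*{Related work.}
Model-checking against several clocks is known to be decidable under restrictions of other kinds. One can bound the time horizon~\cite{ORW09,JORW10}, or assume conditions such as strong non-Zenoness under which the specification can be determinized~\cite{BBBB09}. Digitization applies if the model has only non-strict guards and the specification only strict ones~\cite{HMP92,OW03}. We make none of these assumptions.

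The closest work is that of Krishna, Madnani, Majumdar and Pandya~\cite{KMMP23}. They introduce \emph{unilateral} ATAs with several clocks, which are assembled from upper and lower parts. They decide emptiness for the \emph{very weak} ones, whose only cycles are self-loops, by a translation to timed automata. The corresponding logic, with past operators added, is as expressive as Metric Interval Temporal Logic (MITL) with past and Pnueli modalities~\cite{HKMMP25}. The recent tool of~\cite{HKMMP26} for fragments of MTL also works by translation to timed automata. We remove the very weak restriction for a single kind of bound, where no such translation exists, and we show that it cannot be removed when both kinds are present.

Synthesis is decidable for conditions given by deterministic timed automata, and in some further cases when the clocks and constants of the controller are fixed in advance~\cite{AMPS98,DM02}. It is undecidable for MITL~\cite{BEGHMS16} and for nondeterministic automata with one clock~\cite{LLPP26}.

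Two familiar ideas enter our proofs. The monotonicity of upper and lower bounds underlies the LU-abstraction~\cite{BBLP06}. Moving close to the boundary of a region is a standard way to optimize time or cost~\cite{JT07,BBL08}. To our knowledge, it had not been observed that such moves optimize all pairwise constraints at once.

\paragraph*{Organization.}
Section~\ref{sec:def} defines monotone specifications. Section~\ref{sec:greedy} studies early and late runs. Sections~\ref{sec:mc} and~\ref{sec:games} solve model-checking and synthesis. Section~\ref{sec:mixed} proves the undecidability result.

\section{Monotone ATAs}\label{sec:def}

A \emph{timed word} over a finite alphabet $\Sigma$ is a finite or infinite sequence $w=(a_1,t_1)(a_2,t_2)\dots$ with $a_i\in\Sigma$ and real time stamps $0\le t_1\le t_2\le\cdots$. We add a position $0$ with $t_0=0$. An infinite word is \emph{divergent} if its time stamps are unbounded. A \emph{guard} is a constraint $y\bowtie c$, where $y$ is a clock, ${\bowtie}\in\{<,\le,\ge,>\}$, and $c\in\mathbb N$ is written in binary.

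A \emph{model} is a timed automaton in the sense of~\cite{AD94}. Each of its edges carries a letter, a conjunction of arbitrary guards, and a set of clocks to reset. It accepts finite words by final locations and infinite words by a B\"uchi condition.

\begin{defi}[ATA]
An ATA is a tuple $\Bb=(Q,\Sigma,Y,q_0,\delta,F,\Omega)$ with finite sets $Q$ of locations and $Y$ of clocks, an initial location $q_0$, final locations $F\subseteq Q$, and priorities $\Omega:Q\to\mathbb N$. Each $\delta(q,a)$ is built with $\wedge$ and $\vee$ from $\mathbf{true}$, $\mathbf{false}$, guards, and pairs $(q',R)$ with $q'\in Q$ and $R\subseteq Y$. The ATA is \emph{upper} if its guards use only $<$ and $\le$, \emph{lower} if they use only $>$ and $\ge$, and \emph{monotone} if it is upper or lower.
\end{defi}

\paragraph*{Semantics.}
A \emph{state} at position $n$ is a pair $(q,\sigma)$, where $\sigma:Y\to\{0,\dots,n\}$ gives the position at which each clock was last reset. A run on $w$ is a tree of states with root $(q_0,y\mapsto0)$. At each node $(q,\sigma)$ of depth $n<|w|$, the formula $\delta(q,a_{n+1})$ must hold under the following reading:
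\begin{itemize}
\item a guard $y\bowtie c$ means $t_{n+1}-t_{\sigma(y)}\bowtie c$;
\item a pair $(q',R)$ means that the node has a child $(q',\sigma[R\mapsto n+1])$.
\end{itemize}
The run is accepting if all nodes of depth $|w|$ have their location in $F$ and all infinite branches satisfy the parity condition $\Omega$. Nondeterministic timed automata are the special case in which $\delta(q,a)$ is a disjunction of terms, each consisting of guards and one pair.

An ATA is complemented by dualizing its formulas, negating its guards, complementing $F$ and adding $1$ to the priorities. This exchanges upper and lower automata.

\begin{exa}
Consider the upper ATA with transitions
\begin{align*}
\delta(q_0,\mathit{req})&=(q_0,\emptyset)\wedge(q_1,\{x\}), &
\delta(q_2,\mathit{beat})&=y\le1\wedge(q_2,\{y\}),\\
\delta(q_1,\mathit{start})&=(q_1,\emptyset)\vee(q_2,\{y\}), &
\delta(q_2,\mathit{done})&=y\le1\wedge x<10.
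\end{align*}
All other transitions are self-loops without resets, and only $q_0$ is accepting. The automaton requires each request to be followed by a job that finishes less than $10$ time units after the request and is never silent for more than one unit. Its configurations hold unboundedly many clock values.
\end{exa}

\paragraph*{Monotone MSO.}
We also consider MSO over the positions of a word, with the order, the letter predicates, and \emph{metric atoms} ``$i\le j$ and $t_j-t_i\bowtie c$''. A sentence is \emph{upper} if all its metric atoms are upper bounds and lie under an even number of negations. \emph{Lower} sentences are defined likewise with lower bounds. The negation of a sentence of one kind can be rewritten as a sentence of the other kind. A \emph{monotone specification} is an upper or lower ATA or sentence.

\paragraph*{Comparing timed words.}
Throughout, $M\ge1$ is a bound on all constants of the model and the specification. The \emph{rank} of a real number $d$, and its capped version, are
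\[
\rk d=\lfloor d\rfloor+\lceil d\rceil,\qquad \rk d_M=\min(\rk d,\,2M+1).
\]
The rank is non-decreasing in $d$. For an integer $c$ we have $\rk{d+c}=\rk d+2c$, and $d\bowtie c$ iff $\rk d\bowtie2c$. Also $\lfloor d\rfloor=\lfloor\rk d/2\rfloor$ and $\lceil d\rceil=\lceil\rk d/2\rceil$.

For two words $w,w'$ with the same letters and with time stamps $t,t'$, we write
\[
w\preceq w'\quad\text{if}\quad\rk{t_j-t_i}_M\le\rk{t'_j-t'_i}_M\ \text{ for all }0\le i\le j .
\]

\begin{lem}\label{lem:mono}
Let $w\preceq w'$. An upper specification that holds on $w'$ holds on $w$. A lower specification that holds on $w$ holds on $w'$.
\end{lem}
\begin{proof}
Every upper bound with constant at most $M$ that holds between two positions of $w'$ holds between the same positions of $w$. So an accepting run of an upper ATA on $w'$ is also one on $w$. For sentences, use induction on the negation normal form. The second statement follows by complementation.
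\end{proof}

\section{Early and late runs}\label{sec:greedy}

Fix a model $\Aa$ with $k$ clocks, and add a clock $z$ that is reset on every edge. In this section, runs of $\Aa$ start in the initial configuration and need not be accepting. We denote a run by its sequence $t$ of time stamps when the edges are understood, and we apply $\preceq$ to runs through their words.

\subsection{Regions and slots}

Consider a run at position $n$. Let $p_n(x)$ be the last position up to $n$ at which the clock $x$ was reset, or $0$ if there is none. Thus $p_n(z)=n$. The clock $x$ is \emph{live} if $t_n-t_{p_n(x)}\le M$. The \emph{region} at $n$ consists of the location, the set of live clocks, and the ranks $\rk{t_{p_n(x)}-t_{p_n(y)}}$ for live $x,y$. This is the usual notion of region, and there are exponentially many regions.

The \emph{breakpoints} at $n$ are the numbers $t_{p_n(x)}+c\ge t_n$ with $x$ live and $c\in\{0,\dots,M\}$. The least is $t_n$ and the greatest is $t_n+M$. They cut $[t_n,\infty)$ into \emph{slots}: the breakpoints themselves, the open intervals between consecutive breakpoints, and $(t_n+M,\infty)$.

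The region determines how the numbers $t_{p_n(x)}+c$ are ordered. We can therefore refer to a slot by its index in increasing order. The region and this index determine the pairs $(x,c)$ that give the ends of the slot, the edges enabled in the slot, and the region reached by each such edge.

This yields a finite \emph{region graph}. The \emph{trace} of a run is its path in this graph, that is, the sequence of its regions, slots and edges. Conversely, every path from the initial region can be followed step by step, with a free choice of time in each slot.

\subsection{Comparing runs with the same trace}

The clocks of the model see only a few past positions, whereas the specification may refer to any of them. We describe an arbitrary position $s\le n$ by the vector
\[
v_n(s)=\bigl(\rk{t_{p_n(x)}-t_s}\bigr)_{x\text{ live at }n}.
\]
Its entries may be negative. Its $z$-entry is $\rk{t_n-t_s}$. Vectors are ordered componentwise.

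\begin{defi}
Let $J$ be a slot at position $n$, and let $s\le n$. A time $\tau\in J$ is \emph{early for $s$} if it minimizes $\rk{\tau-t_s}_M$ over $J$. It is \emph{late for $s$} if it maximizes this quantity. It is \emph{early}, or \emph{late}, if it is so for every $s\le n$.
\end{defi}

Each function $\tau\mapsto\rk{\tau-t_s}_M$ is non-decreasing and takes finitely many values, and there are finitely many $s\le n$. Hence the early times form a non-empty initial segment of $J$, and the late times form a non-empty final segment.

A \emph{labelled trace} is a trace in which each step carries a \emph{mode}, early or late. A \emph{greedy run} for a labelled trace is a run with that trace in which each time stamp is early or late as its mode prescribes. Greedy runs always exist and can be built one step at a time. An \emph{early run} is a greedy run all of whose modes are early, and similarly for a \emph{late run}.

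\begin{exa}
Let $\Aa$ have one clock, which it uses to tick at every integer time. Consider a trace with several $a$'s at distinct times strictly between any two ticks. In an arbitrary run, the fractional parts of the $a$'s in successive units can interleave in any way. In an early run, each $a$ comes less than one time unit after every $a$ of the previous unit. In a late run, it comes more than one time unit after each of them.
\end{exa}

\begin{lem}\label{lem:lohi}
For each region and slot index there are non-decreasing functions $\lo$ and $\hi$ on vectors with the following property. In any run that is in this region at position $n$, and for any $s\le n$, the minimum and maximum of $\rk{\tau-t_s}_M$ over the slot are $\lo(v_n(s))$ and $\hi(v_n(s))$.
\end{lem}
\begin{proof}
Write $v=v_n(s)$. On the unbounded slot the value is always $2M+1$. On the slot $\{t_{p_n(x)}+c\}$ the rank is $v_x+2c$. On the slot $(t_{p_n(x)}+c,\ t_{p_n(y)}+c')$ the least and greatest ranks are
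\begin{align*}
2\lfloor t_{p_n(x)}+c-t_s\rfloor+1&=2\lfloor v_x/2\rfloor+2c+1,\\
2\lceil t_{p_n(y)}+c'-t_s\rceil-1&=2\lceil v_y/2\rceil+2c'-1 .
\end{align*}
These expressions are non-decreasing in $v$, and remain so when capped at $2M+1$.
\end{proof}

Now let $t$ and $t'$ be two runs with the same trace, with vectors $v_n(s)$ and $v'_n(s)$. We say that a position $s\le n$ is \emph{dominated at $n$} if
\[
t'_n-t'_s>M\qquad\text{or}\qquad v_n(s)\le v'_n(s).
\]

\begin{lem}[Comparison]\label{lem:compare}
Let $s\le n$.
\begin{enumerate}
\item The position $n$ is dominated at $n$.
\item If $s$ is dominated at $n$, then $\rk{t_n-t_s}_M\le\rk{t'_n-t'_s}_M$.
\item Suppose that $s$ is dominated at $n$, and that $t_{n+1}$ is early for $s$ or $t'_{n+1}$ is late for $s$. Then $s$ is dominated at $n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The vector $v_n(n)$ is part of the region, so $v_n(n)=v'_n(n)$.

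(2) If $t'_n-t'_s>M$, the right-hand side is $2M+1$. Otherwise compare the $z$-entries.

(3) We may assume $t'_{n+1}-t'_s\le M$. Then $t'_n-t'_s\le M$, so the vectors $v=v_n(s)$ and $v'=v'_n(s)$ satisfy $v\le v'$. Let $d=\rk{t_{n+1}-t_s}_M$ and $d'=\rk{t'_{n+1}-t'_s}_M$. Both runs use the same region and slot index. By Lemma~\ref{lem:lohi}, the two cases of the hypothesis give
\[
d=\lo(v)\le\lo(v')\le d'\qquad\text{and}\qquad d\le\hi(v)\le\hi(v')=d'
\]
respectively. As $d'\le2M$, neither $d$ nor $d'$ is affected by the cap.

Let $x$ be live at $n+1$. If $x$ is reset at $n+1$, the $x$-entries of $v_{n+1}(s)$ and $v'_{n+1}(s)$ are $d$ and $d'$. Otherwise $x$ was live at $n$, and these entries are $v_x$ and $v'_x$. Hence $v_{n+1}(s)\le v'_{n+1}(s)$.
\end{proof}

\begin{thm}\label{thm:extremal}
Let $t$ and $t'$ be finite or infinite runs with the same trace. Suppose that at each step the time stamp of $t$ is early or the time stamp of $t'$ is late. Then $t\preceq t'$. In particular, among the runs with a given trace, the early runs are least and the late runs are greatest for $\preceq$.
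\end{thm}
\begin{proof}
By parts (1) and (3) of Lemma~\ref{lem:compare}, every $s$ is dominated at every $n\ge s$. Now apply part~(2).
\end{proof}

\subsection{A finite automaton for greedy runs}

The \emph{profile} of $s$ at $n$ is $v_n(s)$ if $t_n-t_s\le M$, and is $\bot$ otherwise. Put
\[
K=2(k+1)M+2 .
\]

\begin{lem}\label{lem:profile}
At each position of a run, at most $K-1$ profiles other than $\bot$ occur. In a greedy run, the profile of $s$ at $n$ and the next step of the labelled trace determine $\rk{t_{n+1}-t_s}_M$ and the profile of $s$ at $n+1$.
\end{lem}
\begin{proof}
The sets $t_{p_n(x)}+\mathbb Z$, for live $x$, together have at most $(k+1)M+1$ points in $[t_n-M,t_n]$, including both ends. These points and the open intervals between them form at most $K-1$ pieces. The vector $v_n(s)$ depends only on the piece that contains $t_s$.

If the profile is $\bot$, then it stays $\bot$ and the capped rank is $2M+1$. If it is a vector $v$, then the capped rank is $d=\lo(v)$ or $d=\hi(v)$, according to the mode. If $d=2M+1$, the new profile is $\bot$. Otherwise it has entry $d$ for the clocks just reset and entry $v_x$ for every other clock $x$ that is still live.
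\end{proof}

In an arbitrary run, a later event can separate two positions with the same profile. In a greedy run this never happens, so the clocks of the specification can be tracked independently of one another.

\begin{lem}\label{lem:untime}
For every ATA $\Bb$ one can construct, in time exponential in the sizes of $\Aa$ and $\Bb$, an alternating automaton $\widehat\Bb$ without clocks that has the following property. For every labelled trace and every greedy run for it, $\widehat\Bb$ accepts the labelled trace iff $\Bb$ accepts the word of the run. If $\Bb$ is nondeterministic, then so is $\widehat\Bb$. An automaton with the same property can be computed from any MSO sentence with metric atoms.
\end{lem}
\begin{proof}
In each state $(q,\sigma)$ of $\Bb$, replace every position $\sigma(y)$ by its profile. A profile has at most $k+1$ entries, all in $[-2M,2M]$, so this gives exponentially many states. On reading a step of the labelled trace, $\widehat\Bb$ evaluates the guards and updates the profiles by Lemma~\ref{lem:profile}. A clock that is reset receives the profile of the new position, which is part of the new region. Final locations and priorities are those of $\Bb$. The accepting runs of the two automata then correspond node by node.

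For a sentence, Lemma~\ref{lem:profile} shows that a finite automaton reading the labelled trace from $i$ to $j$ computes $\rk{t_j-t_i}_M$. So each metric atom can be replaced by an untimed MSO formula. The resulting sentence is converted to an automaton by B\"uchi's theorem.
\end{proof}

\section{The model-checking problem}\label{sec:mc}

We use the following standard fact. An alternating parity automaton of size $N$ without clocks has an equivalent nondeterministic B\"uchi automaton with $2^{\mathrm{poly}(N)}$ states, which can be explored in space $\mathrm{poly}(N)$~\cite{MS95}. Finite words are covered by padding them with a fresh letter.

\begin{thm}\label{thm:mc}
Given a timed automaton $\Aa$ and a monotone ATA $\Bb$, deciding whether $L(\Aa)\subseteq L(\Bb)$ is EXPSPACE-complete. This holds over finite words, over infinite words, and over divergent words. Hardness already holds for nondeterministic $\Bb$, upper or lower. The problem is decidable for monotone MSO sentences.
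\end{thm}
\begin{proof}
\emph{Algorithm.} For divergent words, first add to $\Aa$ a clock that is reset at exactly those events where its value is at least $1$. A run diverges iff this clock is reset infinitely often. In all three settings, the runs that count for $L(\Aa)$ are now determined by a final-state or generalized B\"uchi condition on their trace. Call the traces that satisfy it \emph{accepting}.

Let $\Cc$ be the complement of the specification. Label every step early if $\Cc$ is upper, and late if $\Cc$ is lower. For every trace, the following are equivalent:
\begin{enumerate}
\item the word of some run with this trace satisfies $\Cc$;
\item the words of the greedy runs for the labelled trace satisfy $\Cc$;
\item $\widehat\Cc$ accepts the labelled trace.
\end{enumerate}
Indeed, (1) implies (2) by Theorem~\ref{thm:extremal} and Lemma~\ref{lem:mono}, and (2) implies (1) because greedy runs exist. The equivalence of (2) and (3) is Lemma~\ref{lem:untime}.

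So inclusion fails iff $\widehat\Cc$ accepts the labelling of some accepting trace, which is decidable. For an ATA, both $\widehat\Cc$ and the region graph have exponential size, so exponential space suffices.

\emph{Hardness.} The model produces all its letters at time $1$. With $2n$ clocks $y_{i,0},y_{i,1}$, a branch of $\Bb$ can store one $n$-bit number $b_1\dots b_n$ by resetting the clocks $y_{i,b_i}$. It can later check that a number $b'_1\dots b'_n$ is the stored one. An upper automaton does this with the guards $y_{i,b'_i}<1$, and a lower automaton with the guards $y_{i,1-b'_i}\ge1$.

Take a deterministic Turing machine and an input on which it uses space $2^n$. Encode a computation as a sequence of configurations, with each cell preceded by its $n$-bit address. The model accepts the words that end with a configuration containing the accepting state. The automaton $\Bb$ accepts the words that contain an error.

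Errors in the format, in the addresses, or in the initial configuration are detected by a nondeterministic finite automaton of polynomial size. For an error in a transition, $\Bb$ guesses a cell, stores its address, and remembers its content and those of its neighbours. It then finds the cell with that address in the next configuration and checks that its content is wrong. Inclusion fails iff the machine accepts. For infinite or divergent words, append an infinite padding during which time elapses.
\end{proof}

In particular, inclusion and equivalence are decidable for nondeterministic timed automata that only set deadlines.

Since the model is unrestricted, the specification may also use MITL formulas as unary predicates, in either polarity. The words correctly annotated with the truth values of such formulas are accepted by a timed automaton~\cite{AFH96}, which can be composed with $\Aa$.

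The proof also shows that the sequences of edges of $\Aa$ that admit a violating timing form an effectively regular set. So model-checking over finite words remains decidable if the model has an untimed stack: intersect this set with a context-free language. For MTL, even a model with one counter leads to undecidability~\cite{Qua15}.

\subsection{A bounded number of variables}

The algorithm above uses regions. The next result makes the problem accessible to zones.

\begin{cor}\label{cor:zones}
Let $\Cc$ be a monotone ATA with constants at most $M$, and let $k\in\mathbb N$. One can construct a timed automaton $\Cc_K$ with $K+1=2(k+1)M+3$ clocks such that, over finite words:
\begin{enumerate}
\item $L(\Cc_K)\subseteq L(\Cc)$;
\item for every model $\Aa$ with $k$ clocks and constants at most $M$, if $L(\Aa)\cap L(\Cc)\neq\emptyset$ then $L(\Aa)\cap L(\Cc_K)\neq\emptyset$.
\end{enumerate}
\end{cor}
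\begin{proof}
Suppose that $\Cc$ is upper. The automaton $\Cc_K$ maintains a set of states of $\Cc$ that together mention at most $K$ positions. It uses one clock for each of these positions and remembers their order. It simulates a step of $\Cc$ with the help of a spare clock for the new position. It may then \emph{merge} positions, by replacing a position everywhere with an older one. It must do so until at most $K$ remain. It accepts when all its states are final.

Merging only increases clock values. So if a merged state accepts the rest of the word, the original state does too. This proves~(1).

For (2), Theorem~\ref{thm:extremal} and Lemma~\ref{lem:mono} give an accepting early run of $\Aa$ whose word is in $L(\Cc)$. On this word, merge exactly the positions with equal profiles. By Lemma~\ref{lem:profile}, at most $K$ positions remain, and no later guard changes its value. So $\Cc_K$ can maintain the invariant that each of its states accepts the rest of the word.

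If $\Cc$ is lower, merge into younger positions and use a late run.
\end{proof}

Thus the zone graph of $\Aa\times\Cc_K$ decides emptiness of $\Aa\times\Cc$. It has a fixed number of variables, whatever the width of $\Cc$, and can be pruned with the quadratic test of~\cite{HSW16}.

\section{Extending the method to the synthesis problem}\label{sec:games}

We consider timed games in the style of~\cite{AMPS98}. The edges of the model $\Aa$ are divided into \emph{controllable} and \emph{uncontrollable} ones. Two players, who see the whole history, extend a run as follows.
\begin{enumerate}
\item Controller proposes a time $\tau\ge t_n$ and a controllable edge enabled at $\tau$. Alternatively, Controller passes, and we set $\tau=\infty$.
\item Environment either takes an uncontrollable edge at some time up to $\tau$ at which it is enabled, or lets the proposal be executed. If Environment does not move after a pass, the play ends.
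\end{enumerate}
Controller wins if the resulting finite or infinite word satisfies the specification. Turn-based games are a special case.

Conventions on Zeno plays such as that of~\cite{dAFHMS03} are covered as well. Add the extra clock from the proof of Theorem~\ref{thm:mc}, and use the edges as letters. Then ``time diverges'' and ``Controller makes only finitely many moves'' are properties without clocks. Combining a specification with such properties or their negations by $\wedge$ and $\vee$ keeps it monotone.

A \emph{timed controller} is a deterministic timed automaton that reads the edges played. To each of its locations and clock regions it assigns either a pass, or a controllable edge together with a time-successor region. It is \emph{winning} if Controller wins by following these instructions, whichever times are chosen in the prescribed regions.

\subsection{Reduction to a finite game}

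\begin{thm}\label{thm:game}
In a timed game with a monotone specification, one of the players has a winning strategy, and it is decidable which. If it is Controller, one can construct a winning timed controller with $k+K$ clocks and integer constants at most $M$.
\end{thm}
\begin{proof}
We define a game $G$ on the region graph. Controller proposes a slot and a controllable edge enabled in it, or passes. Environment agrees, or chooses an uncontrollable edge enabled in the same or an earlier slot (in any slot, after a pass). The step is labelled as follows.
\begin{itemize}
\item For an upper specification, the step is early if it takes place in the proposed slot, whoever makes it. Otherwise it is late.
\item For a lower specification, the step is late if it is Controller's, and early if it is Environment's.
\end{itemize}
Controller wins $G$ if the labelled trace is accepted by the automaton of Lemma~\ref{lem:untime}. This is a finite game with an $\omega$-regular condition. So it is determined, and the winner and a finite-memory winning strategy can be computed~\cite{BL69}.

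Every \emph{real} play, that is, every play of the timed game, induces a play of $G$. Alongside it we build a greedy run for the induced labelled trace, called the \emph{shadow}. Controller wins the induced play iff the word of the shadow satisfies the specification. We show that the winner of $G$ wins the timed game.

\paragraph*{Case 1: Environment wins $G$.}
Environment follows the winning strategy, so that the shadow violates the specification. It remains to choose the times.

Suppose the specification is upper. A step labelled late is a move of Environment, made after a pass or in a slot strictly before the proposal. Environment makes it at a late time. A move of Environment in the proposed slot is made at the proposed time. At each step, the shadow is early or the real play is late. Theorem~\ref{thm:extremal} gives $\text{shadow}\preceq\text{real}$.

Suppose the specification is lower. Environment always moves at an early time. This is possible even in the proposed slot, because the early times form an initial segment of it. At each step, the real play is early or the shadow is late, so $\text{real}\preceq\text{shadow}$.

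In both cases the real play violates the specification, by Lemma~\ref{lem:mono}.

\paragraph*{Case 2: Controller wins $G$.}
Controller follows a finite-memory winning strategy, so that the shadow satisfies the specification. At position $n$, group the positions $s\le n$ by their profile in the shadow. Each group with a profile other than $\bot$ has a \emph{representative}. It is the oldest member if the specification is upper, and the youngest if it is lower. Within the slot given by the strategy, Controller proposes a real time that is early for all representatives (upper case), or late for all representatives (lower case).

This is a timed controller. It computes the labelled trace from copies of the $k+1$ clocks of $\Aa$, and it keeps one clock for the real age of each representative. By Lemma~\ref{lem:profile}, there are at most $K-1$ representatives, their profiles can be updated in the finite control, and groups may merge but never split. So every representative at $n+1$ is either a representative at $n$ or the new position. The prescribed clock region is the first one (upper case) or the last one (lower case) met within the slot.

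In the upper case let $t$ be the real play and $t'$ the shadow. In the lower case let $t$ be the shadow and $t'$ the real play. We claim that all $s\le n$ are dominated at $n$, for every $n$. By Lemma~\ref{lem:compare}(2) this gives $t\preceq t'$, and then the real play satisfies the specification by Lemma~\ref{lem:mono}.

We argue by induction on $n$. The newest position is always dominated, by Lemma~\ref{lem:compare}(1). Assume the claim for $n$.

First let $r$ be a representative at $n$. In the upper case, either the next step is labelled late, so that $t'_{n+1}$ is late, or it takes place in the proposed slot no later than the proposal, so that $t_{n+1}$ is early for $r$. In the lower case, either the step is labelled early, so that $t_{n+1}$ is early, or it is the proposal, so that $t'_{n+1}$ is late for $r$. By Lemma~\ref{lem:compare}(3), $r$ is dominated at $n+1$.

Now let $s\le n$ be arbitrary. We may assume $t'_{n+1}-t'_s\le M$. Then $t'_n-t'_s\le M$, and also $t_n-t_s\le M$ by the induction hypothesis and Lemma~\ref{lem:compare}(2). So the group of $s$ at $n$ has a representative $r$. The positions $s$ and $r$ still have the same profile in the shadow at $n+1$.
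\begin{itemize}
\item In the upper case this profile is not $\bot$, by our assumption on $s$, and $t_r\le t_s$. Hence
\[v_{n+1}(s)\le v_{n+1}(r)\le v'_{n+1}(r)=v'_{n+1}(s).\]
\item In the lower case $t'_r\ge t'_s$, so $t'_{n+1}-t'_r\le M$. Hence $v_{n+1}(r)\le v'_{n+1}(r)$, and the $z$-entry shows that the common profile is not $\bot$. Therefore
\[v_{n+1}(s)=v_{n+1}(r)\le v'_{n+1}(r)\le v'_{n+1}(s).\]
\end{itemize}
So $s$ is dominated at $n+1$.
\end{proof}

\subsection{Complexity}

\begin{thm}\label{thm:gamecomplexity}
Deciding the winner is 3EXPTIME-complete for monotone ATAs, and 2EXPTIME-complete for monotone nondeterministic timed automata.
\end{thm}
\begin{proof}
\emph{Upper bounds.} The automaton $\widehat\Bb$ is equivalent to a nondeterministic B\"uchi automaton with $N$ states, where $N$ is doubly exponential in general, and exponential if $\Bb$ is nondeterministic. This in turn is equivalent to a deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities~\cite{Pit07}. Take its product with $G$. A parity game with $m$ vertices and $d$ priorities can be solved in time $m^{O(d)}$, which gives both bounds.

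\emph{Nondeterministic conditions.} Use the encoding from Theorem~\ref{thm:mc}, now for an alternating Turing machine with space $2^n$. Acceptance by such machines is 2EXPTIME-hard. Environment writes the configurations. Between two configurations there is a letter naming the transition. Controller supplies this letter if the state of the machine is universal, and Environment supplies it otherwise. The play ends after an accepting configuration.

The automaton $\Bb$ accepts a play if it contains an error, if it is infinite, or if it stops at Environment's turn before an accepting configuration is complete. So Environment wins iff the machine accepts.

\emph{Alternating conditions.} Take an alternating machine with space $2^{2^n}$, for which acceptance is 3EXPTIME-hard. An address now has $2^n$ bits, least significant first, each preceded by its $n$-bit index. By storing an index, $\Bb$ can compare corresponding bits of two successive addresses, and so detect a wrong increment. Errors in the format, the indices, the addresses and the initial configuration are thus detected as before.

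Errors in transitions are left to Controller, who after each cell either lets the play continue or ends it with a \emph{challenge}. To check a challenge, $\Bb$ guesses a cell of the preceding configuration. It branches universally over the bits of its address. Each branch stores the index of its bit and checks that the last address of the word has the same bit at that index. A further branch checks that the content of the last cell is not the one dictated by the guessed cell, its neighbours and the transition.

Besides the plays accepted for the earlier reasons, $\Bb$ accepts those that end with a challenge passing this check. If the machine accepts, Environment wins by writing a correct accepting computation. Otherwise Controller chooses transitions so as to avoid acceptance, and challenges the first wrong cell if there is one.
\end{proof}

\section{Mixing upper and lower bounds}\label{sec:mixed}

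We now show that the two kinds of bounds cannot be combined, even if they are confined to separate automata. All words in this section are finite.

\begin{thm}\label{thm:mixed}
There are fixed nondeterministic timed automata $\Bu$, upper with two clocks, and $\Bl$, lower with four clocks, for which the following problem is undecidable: given a model $\Aa$ without clocks, is $L(\Aa)\subseteq L(\Bu)\cup L(\Bl)$?
\end{thm}

We reduce from the halting problem for two-counter machines~\cite{Min67}.

\paragraph*{The idea.}
A word lists points of the plane. One automaton forbids a point to lie strictly below an earlier one in both coordinates, and the other forbids it to lie strictly above. This forces a staircase, of any length, to be redrawn exactly each time. The steps of the staircase then serve as the values of the counters.

\paragraph*{Rounds.}
We use ten \emph{marks}: $\mathsf{begin}$, $\mathsf{end}$, $\mathsf x$, $\mathsf y$, $\mathsf x_{\min}$, $\mathsf x_{\max}$, $\mathsf y_{\min}$, $\mathsf y_{\max}$, $\mathsf c_1$ and $\mathsf c_2$. An event may carry any set of marks. A \emph{round} is a factor that starts with $\mathsf{begin}$, finishes with $\mathsf{end}$, and contains each mark exactly once. In a sequence of rounds, the \emph{offset} $\off(e)$ of an event $e$ of round $r$ is its time stamp minus $r$. The \emph{point} of a round is the pair of offsets of its marks $\mathsf x$ and $\mathsf y$.

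The last letter of each round but the first carries an \emph{announcement}. For each pair of marks, it claims that the offset of the first in this round is less than, equal to, or greater than the offset of the second in the previous round. Each claim compares the distance between two events with $1$. A false claim can therefore be detected with one clock and a single guard, which is an upper or a lower bound.

\paragraph*{The model $\Aa$.}
A \emph{staircase} is a sequence of points
\[
(x_0,y_0),\ (x_1,y_0),\ (x_1,y_1),\ (x_2,y_1),\ \dots,\ (x_n,y_n)
\]
with $n\ge1$, $x_0<\dots<x_n$ and $y_0>\dots>y_n$. The model checks that the word is a sequence of rounds. Trusting the announcements, and seeing which marks share an event, it also checks the following.
\begin{enumerate}
\item The marks $\mathsf{begin}$, $\mathsf{end}$, $\mathsf x_{\min}$, $\mathsf x_{\max}$, $\mathsf y_{\min}$ and $\mathsf y_{\max}$ have constant offsets. The offsets of $\mathsf x$ and $\mathsf y$ lie strictly between those of $\mathsf{begin}$ and $\mathsf{end}$.
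\item The rounds are grouped into \emph{phases}. The points of each phase form a staircase from $(\mathsf x_{\min},\mathsf y_{\max})$ to $(\mathsf x_{\max},\mathsf y_{\min})$.
\item Each phase executes one instruction of the machine, starting from the initial instruction and finishing with the halting one. Initially $\mathsf c_1$ and $\mathsf c_2$ are at $\mathsf x_{\min}$. A zero test compares $\mathsf c_i$ with $\mathsf x_{\min}$. An increment moves $\mathsf c_i$ from some $x_j$ to $x_{j+1}$, and a decrement moves it from some $x_{j+1}$ to $x_j$. The move takes place in the round where $\mathsf x$ goes from $x_j$ to $x_{j+1}$. In all other rounds $\mathsf c_i$ keeps its offset.
\end{enumerate}
Each of these checks compares marks of adjacent rounds, so a finite automaton suffices.

\paragraph*{The automata $\Bu$ and $\Bl$.}
Let $r<r'$, and let $e_r,\dots,e_{r'}$ be events with $e_i$ in round $i$.
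\begin{itemize}
\item They form a \emph{falling chain} if $\off(e_{r'})<\off(e_{r'-1})$ and, for $r<i<r'$, the event just before $e_i$ is in round $i$ and has offset less than $\off(e_{i-1})$.
\item They form a \emph{rising chain} if $\off(e_{r'})>\off(e_{r'-1})$ and, for $r<i<r'$, the event just after $e_i$ is in round $i$ and has offset greater than $\off(e_{i-1})$.
\end{itemize}
A falling chain can be guessed and checked with one clock, reset at each $e_i$, and guards ${<}\,1$. A rising chain can be checked with guards ${>}\,1$ and two clocks used in turn.

The automaton $\Bu$ accepts if it detects a false claim by an upper bound. It also accepts if it finds rounds $r<r'$ with a falling chain between their $\mathsf x$-events and a falling chain between their $\mathsf y$-events. The automaton $\Bl$ does the same with lower bounds and rising chains. Neither depends on the counter machine.

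\begin{lem}\label{lem:chains}
Consider a sequence of rounds in which $\mathsf{begin}$ and $\mathsf{end}$ have constant offsets $\alpha$ and $\beta$. Let $e,e'$ be events in rounds $r<r'$, with $\alpha<\off(e)<\beta$.
\begin{enumerate}
\item If $\off(e')<\off(e)$, there is a falling chain from $e$ to $e'$. If $\off(e')>\off(e)$, there is a rising chain from $e$ to $e'$.
\item If all rounds have the same strictly increasing sequence of offsets, the converses hold as well.
\end{enumerate}
\end{lem}
\begin{proof}
We treat falling chains, the other case being symmetric.

(1) Let $e_r=e$. For $r<i<r'$, let $e_i$ be the first event of round $i$ with offset at least $\off(e_{i-1})$. It exists because $\off(e_{i-1})\le\beta$. It is not the first event of its round because $\off(e_{i-1})\ge\off(e)>\alpha$. The event just before it has offset less than $\off(e_{i-1})$. Finally $\off(e')<\off(e)\le\off(e_{r'-1})$.

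(2) For $r<i<r'$, round $i$ contains an event with offset $\off(e_{i-1})$. This event comes after the predecessor of $e_i$, so $\off(e_i)\le\off(e_{i-1})$. The last step of the chain decreases the offset strictly.
\end{proof}

Call two points \emph{strictly comparable} if one is smaller than the other in both coordinates. No two points of one staircase are strictly comparable.

\begin{lem}\label{lem:stairs}
Let two staircases have the same first point and the same last point. If no point of one is strictly comparable with a point of the other, the staircases are equal.
\end{lem}
\begin{proof}
Use primes for the second staircase, and suppose that the two agree up to $(x_j,y_j)$. If this is the common last point, we are done. Otherwise both continue.

If $x_{j+1}<x'_{j+1}$, then $(x_{j+1},y_{j+1})$ is strictly below $(x'_{j+1},y_j)$, which is excluded. By symmetry, $x_{j+1}=x'_{j+1}$.

If $y_{j+1}<y'_{j+1}$, then the second staircase has not reached the last point. It continues to $(x'_{j+2},y'_{j+1})$, which is strictly above $(x_{j+1},y_{j+1})$. This is excluded too, so by symmetry $y_{j+1}=y'_{j+1}$.
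\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $w\in L(\Aa)$ be rejected by both $\Bu$ and $\Bl$. All its announcements are true, so conditions (1)--(3) on the model really hold. By Lemma~\ref{lem:chains}(1), no two of its points are strictly comparable. By Lemma~\ref{lem:stairs}, all phases draw the same staircase. Reading the offset $x_j$ as the number $j$, condition~(3) describes a halting computation.

Conversely, suppose that the machine halts with counter values at most $n$, where $n\ge1$. Choose a staircase ending in $(x_n,y_n)$ with all coordinates in $(0,\frac12)$. In every round, place one event at each of the offsets $0$, $\frac12$, $x_j$ and $y_j$. Put the marks so that every phase draws this staircase and the counters follow the computation, and make true announcements. The resulting word is in $L(\Aa)$. By Lemma~\ref{lem:chains}(2), both $\Bu$ and $\Bl$ reject it.
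\end{proof}

By complementation, emptiness is undecidable for the conjunction of an upper and a lower ATA. Unilateral ATAs can express this conjunction. So the restriction to very weak automata in the emptiness theorem of~\cite{KMMP23} cannot be dropped.

\begin{cor}\label{cor:nonreg}
No timed automaton accepts the complement of $L(\Bu)$, and none accepts the complement of $L(\Bl)$. In particular, some monotone ATA with two clocks is not equivalent to any timed automaton, nor to any ATA whose reachable configurations hold boundedly many clock values.
\end{cor}
\begin{proof}
Suppose that a timed automaton $\Cc$ accepts the complement of $L(\Bu)$. Then $L(\Aa)\subseteq L(\Bu)\cup L(\Bl)$ iff $L(\Aa\times\Cc)\subseteq L(\Bl)$. The latter is decidable by Theorem~\ref{thm:mc}, which contradicts Theorem~\ref{thm:mixed}. The argument for $\Bl$ is the same.

For the last statement, take the dual of $\Bu$. An ATA whose configurations hold boundedly many clock values is simulated by a timed automaton with one clock for each value.
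\end{proof}

\section{Conclusion}

When a specification only sets deadlines, or only sets minimum delays, the number of clocks is no obstacle to decidability. Alternation, liveness, second-order quantification and an adversarial environment can all be accommodated, against arbitrary timed automata. The reason is that every path of the region graph has a best and a worst timing, and a finite automaton can evaluate the specification on both. This gives a positive answer to the question of~\cite{BSV25} on ATAs with several clocks, for a class that is not reducible to bounded width.

Monotone ATAs do not cover full MTL, so they complement the one-clock route and do not replace it. We have not implemented our algorithms. The bound $K$ grows with the largest constant, and a practical zone algorithm should introduce variables only as it needs them. It would also be interesting to treat the deadlines as parameters, and to decide whether some choice of them can be guaranteed.

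\end{document}
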